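\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\R}{\mathbb R^3}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\wt}{\widetilde}

\title{On the optimal rate of weak stability for weak $L_3$-solutions to the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak $L_3$-solutions are known, by compactness, to be stable under weak convergence of the initial data. We show that, as long as the limit solution is regular, the dependence is bi-Lipschitz with respect to a metric of the weak topology. The constant is polynomial in the $L_3$-norm of the perturbation, and the perturbed solution may be singular and non-unique. We also prove that this dependence is differentiable, with a sharp remainder, and locate the possible singularities.
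\end{abstract}

\section{Introduction}

Let $v$ and $q$ solve the Cauchy problem
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v-\Delta v=-\nabla q,\qquad \dv v=0,\qquad v(\cdot,0)=v_0
\end{equation}
in $Q_\infty$, where $Q_T=\R\times]0,T[$ and $v_0\in L_3(\R)$ is divergence free.

Seregin and \v Sver\'ak \cite{SS} constructed global solutions to (\ref{NS}) as the sum of the heat flow of $v_0$ and a correction of finite energy. The main property of these \emph{weak $L_3$-solutions} is their weak stability \cite[Theorem 1.7]{SS}: if the data converge weakly in $L_3$, then a subsequence of the solutions converges to a solution with the limit datum. Statements of this kind underlie the blow up of the $L_3$-norm \cite{Ser} and the theory of minimal singular data \cite{RS,JS}. They have been extended to larger critical spaces in \cite{BSS,AB}, and profile decompositions give related results for regular solutions, see \cite{G,BCG}. These theorems come from compactness and provide no rate. Quantitative substitutes for compactness have been found in regularity theory \cite{Tao,BP}, and H\"older dependence on the data in the strong topology of $L_2$ is studied in \cite{B}.

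In this note we find the exact rate of weak stability at a regular solution. A perturbation which is small in the weak topology may be large in every critical norm, so perturbation theory does not apply to it. It may well produce singularities: a discretely self-similar blow up for (\ref{NS}) has been announced by Alp\"oge and Buckmaster, see the account in \cite{CX}. We do not use that announcement. Moreover, without a bound in a critical norm there is norm inflation in Sobolev spaces of negative order \cite{Luo}.

The idea is easiest to see without spatial weights. Let $w$ be the difference of two solutions and let $\delta$ be the $\dot H^{-1}$-norm of its initial value. Because of the $L_3$-bound, the part of the perturbation which is large in the critical sense has energy of order $\delta^{2/3}$. The energy method therefore gives only the H\"older bound $\|w\|_{10/3}\lesssim\delta^{1/3}$ in space-time. The integral equation, however, gives
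\begin{equation}\label{idea}
\|w\|_2\lesssim\delta+\|w\otimes w\|_{10/7}\le\delta+\|w\|_2^{1/2}\|w\|_{10/3}^{3/2}.
\end{equation}
This inequality is sublinear in $\|w\|_2$. It requires no smallness, and it turns $\delta^{1/3}$ into $\delta$.

The tools are classical. The splitting of the data goes back to Calder\'on \cite{C}, and its version for dyadic blocks is used in \cite{AB}. Energy estimates with Muckenhoupt weights appear in \cite{FL}. The combination of the energy inequality with the integral equation is familiar from the theory of large time decay \cite{W}.

We turn to precise statements. We write $\|\cdot\|_m$ and $\|\cdot\|_{m,Q_T}$ for the norms in $L_m(\R)$ and $L_m(Q_T)$, and
$$|f|^2_{2,Q_T}=\operatorname*{ess\,sup}_{0<t<T}\|f(\cdot,t)\|_2^2+\|\nabla f\|^2_{2,Q_T}.$$
Recall that $\|f\|_{10/3,Q_T}\le c|f|_{2,Q_T}$. The heat semigroup is $S(t)$, and $Sf$ is the function $(x,t)\mapsto S(t)f(x)$. It satisfies $\|Sf\|_{5,Q_\infty}\le c\|f\|_3$. We use the conventions $(a\otimes b)_{ij}=a_ib_j$, $(\dv F)_i=\partial_jF_{ij}$ and $(\nabla h)_{ij}=\partial_jh_i$. With a solution of the linear system
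\begin{equation}\label{lin}
\partial_th+u\cdot\nabla h-\Delta h+\nabla\pi=-\dv F,\qquad \dv h=\dv u=0,
\end{equation}
we associate the distribution
$$\D_u(h,\pi,F)=(\partial_t-\Delta)|h|^2+2|\nabla h|^2+\dv\big(|h|^2u+2\pi h+2F^{\top}h\big)-2F:\nabla h,$$
which vanishes if the solution is smooth.

\begin{definition}[\cite{SS}]\label{def}
Let $v^1=Sv_0$. A field $v=v^1+v^2$ is a weak $L_3$-solution to (\ref{NS}) if the following holds for all $T>0$:
\begin{enumerate}
\item[(i)] $|v^2|_{2,Q_T}<\infty$, the map $t\mapsto v^2(\cdot,t)$ is weakly continuous in $L_2$, and $\|v^2(\cdot,t)\|_2\to0$ as $t\downarrow0$;
\item[(ii)] the equations in (\ref{NS}) hold in the sense of distributions, with some $q\in L_{3/2}(0,T;L_{3/2,\rm loc})$;
\item[(iii)] $\frac12\|v^2(\cdot,T)\|_2^2+\|\nabla v^2\|_{2,Q_T}^2\le\int_{Q_T}v^1\otimes v:\nabla v^2\,dxdt$;
\item[(iv)] $\D_v(v^2,q,v^1\otimes v)\le0$ in $Q_T$.
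\end{enumerate}
\end{definition}

The local energy inequality (iv) is taken in the form in which it is derived in \cite[Section 2]{SS}. Weak $L_3$-solutions exist for all data, and each of them belongs to $L_5(Q_T)$ for some $T>0$, see \cite[Theorems 1.6 and 1.11]{SS}.

Put
\begin{equation}\label{metric}
\varrho(x)=(1+|x|^2)^{-1/8},\qquad d(f,g)=\|\varrho^3(f-g)\|_{H^{-1}(\R)}.
\end{equation}
Since $\varrho^3\in L_6$, multiplication by $\varrho^3$ is a compact injective map from $L_3$ to $H^{-1}$. Hence $d$ metrizes the weak topology on bounded subsets of $L_3$.

In the three theorems below, $v$ and $\wt v$ are weak $L_3$-solutions with data $v_0$ and $\wt v_0$, and
\begin{equation}\label{hyp}
v\in L_5(Q_T),\quad 0<T\le1,\qquad \|\wt v_0-v_0\|_3\le M,\quad M\ge1.
\end{equation}
No regularity of $\wt v$ is assumed. Longer time intervals reduce to $T=1$ by scaling. We set
$$d_0=d(\wt v_0,v_0),\qquad K=c_0M^8\exp\big(c_0\|v\|^5_{5,Q_T}\big),$$
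where $c_0$ is a sufficiently large absolute constant.

\begin{theorem}\label{main}
Under assumptions (\ref{hyp}),
\begin{equation}\label{upper}
\sup_{0\le t\le T}d\big(\wt v(\cdot,t),v(\cdot,t)\big)+\|\varrho^3(\wt v-v)\|_{2,Q_T}+\|\varrho(\wt v-v)\|^3_{10/3,Q_T}\le Kd_0.
\end{equation}
If $T=1$, then also
\begin{equation}\label{lower}
d_0\le K\|\varrho^3(\wt v-v)\|_{2,Q_1}.
\end{equation}
\end{theorem}

Thus weakly convergent data produce solutions which converge at exactly the same rate. The next theorem says that the solution map, although possibly multivalued, is differentiable at $v_0$ with respect to $d$. Let $\ell\in L_{10/3}(Q_T)$ be the solution of the Navier-Stokes system linearized at $v$, with datum $\wt v_0-v_0$; see (\ref{ell}).

\begin{theorem}\label{diff}
Assume (\ref{hyp}). Let $\frac54<m<2$ and $\sigma=\frac5m-1$. Then
\begin{equation}\label{rem}
\|\varrho^{2\sigma}(\wt v-v-\ell)\|_{m,Q_T}\le c(m)\exp\big(c(m)\|v\|_{5,Q_T}^5\big)\,(Kd_0)^{2\sigma/3}.
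\end{equation}
\end{theorem}

The exponent $2\sigma/3$ exceeds $1$ and tends to $2$ as $m\downarrow\frac54$. Since $\ell$ is determined by the data, any two weak $L_3$-solutions starting from $\wt v_0$ agree up to an error which is almost quadratic in $d_0$.

For $z_0=(x_0,t_0)$, let $Q(z_0,r)=B(x_0,r)\times]t_0-r^2,t_0[$.

\begin{theorem}\label{reg}
There is an absolute constant $\varepsilon>0$ with the following property. Assume (\ref{hyp}), let $0<r^2\le t_0\le T$, and suppose that
\begin{equation}\label{small}
\|v\|_{L_5(\R\times]t_0-r^2,t_0[)}\le\varepsilon,\qquad Kd_0\le\varepsilon r^{3/2}\varrho^3(x_0).
\end{equation}
Then $|\wt v|\le c/r$ in $Q(z_0,r/2)$.
\end{theorem}

The first condition in (\ref{small}) holds for all $r$ below a threshold depending only on $v$. So, if $d_0$ is small, the singular points of $\wt v$ in $Q_T$ which lie over a fixed ball have $t\le C(Kd_0)^{4/3}$, where $C$ depends on the ball.

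At a singular time, the explicit form of $K$ still yields a rate.

\begin{cor}\label{holder}
Let $v$ and $\wt v$ be weak $L_3$-solutions with $\|v_0\|_3+\|\wt v_0\|_3\le M$. Suppose that
$$\|v\|^5_{5,Q_t}\le A\log\frac e{1-t},\qquad 0<t<1.$$
Then $d(\wt v(\cdot,1),v(\cdot,1))\le c(A,M)\,d_0^{\,\theta}$ with $\theta=(1+4c_0A)^{-1}$.
\end{cor}

The hypothesis holds whenever $|v|\le C(|x|+\sqrt{1-t})^{-1}$, which is the bound reported in \cite{CX} for the announced singularity.

\begin{remark}\label{sharp}
\rm Let $v=0$ and $\wt v(x,t)=\lambda^{-1}u(x/\lambda,t/\lambda^2)$, where $u$ has a smooth compactly supported datum and $\lambda\to0$. If $u(\cdot,t)\in L_2\cap\dot H^{-1}$, then $\lambda^{-3/2}d(\wt v(\cdot,\lambda^2t),0)\to\|u(\cdot,t)\|_{\dot H^{-1}}$. If $u$ does not solve the heat equation, the left hand side of (\ref{rem}) is at least $c\lambda^\sigma$. Hence the exponent $2\sigma/3$ is optimal. Also, $\|\wt v_0\|_p\to0$ for $p<3$. Taking for $u$ the solutions with norm inflation in $\dot H^{-1}$ from \cite{Luo}, we see that (\ref{upper}) fails if $M$ only bounds an $L_p$-norm with $p<3$. We do not claim that the power $M^8$ is optimal.
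\end{remark}

These results fall short of the two main questions in this area. They do not decide whether weak $L_3$-solutions are unique after a singular time, and they give no rate once the reference solution has passed such a time. Nor do they decide whether weak stability survives for data which are merely bounded in $L_2$, a question closely related to \cite[Conjecture 1.5]{CDP}.

Section 2 contains the linear estimates and the splitting of the data. Theorem \ref{main} is proved in Section 3, and the remaining statements in Section 4. Two standard facts about weak $L_3$-solutions are verified in the Appendix.

\section{Linear Estimates and Splitting of Initial Data}

For $R\ge1$, let $\rho(x)=\varrho(x/R)$. Constants in this section do not depend on $R$. We have
\begin{equation}\label{weight}
\varrho\le\rho\le R^{1/4}\varrho,\qquad |\nabla\rho|\le\frac\rho R,\qquad|\Delta\rho^2|\le\frac{c\rho^2}{R^2},
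\end{equation}
\begin{equation}\label{peetre}
\rho(x)\le c(1+|x-y|)^{1/4}\rho(y).
\end{equation}
For $0\le s<12$, the weight $\rho^s$ is in the Muckenhoupt class $A_1$, with a constant independent of $R$. Therefore the Riesz transforms $\mathcal R_i$ and the Helmholtz projection $P$ are bounded in $L_p(\rho^sdx)$ for $1<p<\infty$, and in $L_2(\rho^{-s}dx)$; see \cite[Chapter V]{St}.

\medskip\noindent\textbf{The Stokes potential.}
Let
$$\G F(\cdot,t)=-\int_0^tS(t-s)P\dv F(\cdot,s)\,ds.$$
The kernel of $\G$ is bounded by $c(|x|^2+t)^{-2}$, and $\nabla\G$ is bounded in $L_p(Q_T)$ for $1<p<\infty$; see \cite{FJR}.

\begin{lemma}\label{stokes}
Let $0<T\le1$, $\frac54<m<\infty$, $\frac1p=\frac1m+\frac15$, and $\mu=\rho^s$ with $0\le s\le6$. Then
\begin{equation}\label{G}
\|\mu\G F\|_{m,Q_T}\le c(m)\|\mu F\|_{p,Q_T}.
\end{equation}
If $v\in L_5(Q_T)$ and $\mu f\in L_m(Q_T)$, then the equation
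$$h=f+\G(v\otimes h+h\otimes v)$$
has exactly one solution with $\mu h\in L_m(Q_T)$, and
\begin{equation}\label{volterra}
\|\mu h\|_{m,Q_T}\le c\exp\big(c(m)\|v\|^5_{5,Q_T}\big)\|\mu f\|_{m,Q_T}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{peetre}), $|\mu\G F|$ is dominated by the space-time convolution of $|\mu F|$ with
$$c(|x|^2+t)^{-2}+c|x|^{3/2}(|x|^2+t)^{-2},\qquad 0<t<1.$$
The first term is in weak $L_{5/4}(Q_1)$ and the second is in $L_{5/4}(Q_1)$. The weak Young inequality gives (\ref{G}).

Divide $]0,T[$ into consecutive intervals $I_1,\dots,I_n$, $n\le1+c(m)\|v\|_{5,Q_T}^5$, on which the $L_5$-norm of $v$ is so small that
$$\|\mu\G\big((v\otimes h+h\otimes v)\mathbf 1_{I_i}\big)\|_{m,Q_T}\le\tfrac12x_i,\qquad x_i:=\|\mu h\|_{L_m(\R\times I_i)}.$$
The contraction principle on successive intervals gives existence and uniqueness. Moreover, $x_k\le2\|\mu f\|_{m,Q_T}+\sum_{i<k}x_i$. Hence $\sum_kx_k\le2^{n+1}\|\mu f\|_{m,Q_T}$.
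\end{proof}

\noindent\textbf{Dyadic blocks.}
Let $\Delta_j$, $j\ge0$, be an inhomogeneous Littlewood-Paley decomposition, and let $\Delta_j'$ be slightly wider multipliers with $\Delta_j'\Delta_j=\Delta_j$. Interpolation between $L_2$ and $L_\infty$ gives
\begin{equation}\label{LP3}
\sum_j\|\Delta_jf\|_3^3\le c\|f\|_3^3.
\end{equation}
For $\mu\in\{1,\rho,\rho^3\}$, the Littlewood-Paley inequality with $A_2$ weights \cite{Ku} and its dual read
\begin{equation}\label{LP2}
\sum_j\|\mu\Delta_jf\|_2^2\le c\|\mu f\|_2^2,\qquad \Big\|\mu\sum_j\Delta_j'f_j\Big\|_2^2\le c\sum_j\|\mu f_j\|_2^2.
\end{equation}
For the same $\mu$ and $p\in\{2,5\}$, we also have
\begin{equation}\label{heat}
\Big\|\mu S\sum_j\Delta_j'f_j\Big\|^p_{p,Q_1}\le c\sum_j4^{-j}\|\mu f_j\|_p^p.
\end{equation}
Indeed, for $0\le t\le1$ the kernels of $S(t)\Delta_j'$ and $2^{-j}\nabla S(t)\Delta_j'$ are bounded by $ce_j(t)2^{3j}(1+2^j|x|)^{-5}$, where $e_j(t)=\exp(-4^jt/c)$. By (\ref{peetre}), $\|\mu S(t)\Delta_j'f_j\|_p\le ce_j(t)\|\mu f_j\|_p$. The sum $\sum_je_j(t)(4^jt)^{1/(2p-2)}$ is bounded uniformly in $t$, so H\"older's inequality yields
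$$\Big(\sum_je_j(t)\|\mu f_j\|_p\Big)^p\le c\sum_je_j(t)(4^jt)^{-1/2}\|\mu f_j\|_p^p.$$
Integrating in $t$, we get (\ref{heat}).

Now let $w_0=\wt v_0-v_0$. There are $f_0$ and $f$ with $\varrho^3w_0=f_0+\dv f$ and $\|f_0\|_2^2+\|f\|_2^2=d_0^2$. Dividing by $\varrho^3$ and using $|\nabla\varrho|\le\varrho$, we find
\begin{equation}\label{repr}
w_0=g_0+\dv g,\qquad\|\varrho^3g_0\|_2+\|\varrho^3g\|_2\le cd_0.
\end{equation}
Put
$$\delta=R^{3/4}d_0,\qquad\delta_j=2^{-j}\|\rho^3\Delta_jw_0\|_2.$$
The kernel bound above gives $\delta_j\le c\|\rho^3\Delta_jg_0\|_2+c\|\rho^3\Delta_jg\|_2$. From (\ref{weight}), (\ref{LP2}) and (\ref{heat}) we conclude that
\begin{equation}\label{deltaj}
\sum_j\delta_j^2\le c\delta^2,\qquad\|\rho^3Sw_0\|_{2,Q_1}\le c\delta.
\end{equation}

\begin{pro}\label{split}
There is a decomposition $w_0=a+b$ into divergence free fields, independent of $R$, such that
\begin{equation}\label{ab1}
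\|Sa\|_{5,Q_1}\le c,\qquad\|b\|_2^2+\|Sa\|^2_{10/3,Q_1}\le cM^{9/2},
\end{equation}
and, for every $R\ge1$,
\begin{equation}\label{ab2}
\|\rho b\|_2^2+\|\rho Sa\|^2_{10/3,Q_1}\le cM^3\delta^{2/3}.
\end{equation}
\end{pro}

\begin{proof}
Let $a_j=\Delta_jw_0$ where $|\Delta_jw_0|\le M^{-3/2}2^j$, and $a_j=0$ elsewhere. Let $b_j=\Delta_jw_0-a_j$ and $m_j=\|\Delta_jw_0\|_3$. Then
$$\|a_j\|_5^5\le M^{-3}4^jm_j^3,\qquad\|b_j\|_2^2\le M^{3/2}2^{-j}m_j^3,$$
and $\sum_jm_j^3\le cM^3$ by (\ref{LP3}). Define
$$b=P\sum_j\Delta_j'b_j,\qquad a=w_0-b=P\sum_j\Delta_j'a_j.$$
Then (\ref{heat}) gives $\|Sa\|_{5,Q_1}\le c$, and (\ref{LP2}) gives $\|b\|_2^2\le cM^{9/2}$. Furthermore,
$$\|Sa\|_{10/3,Q_1}\le\|Sw_0\|_{10/3,Q_1}+\|Sb\|_{10/3,Q_1}\le cM+c\|b\|_2.$$
This proves (\ref{ab1}).

By H\"older's inequality,
$$\|\rho b_j\|_2^2\le\|\rho^3b_j\|_2^{2/3}\|b_j\|_2^{4/3}\le(4^j\delta_j^2)^{1/3}(M^{3/2}2^{-j}m_j^3)^{2/3}=M(\delta_j^2)^{1/3}(m_j^3)^{2/3}.$$
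Summation in $j$ gives $\|\rho b\|_2^2\le cM^3\delta^{2/3}$. Finally, $|a_j|\le|\Delta_jw_0|$, so (\ref{heat}) and (\ref{deltaj}) imply $\|\rho^3Sa\|_{2,Q_1}\le c\delta$. Hence
$$\|\rho Sa\|_{10/3,Q_1}\le\|\rho^3Sa\|_{2,Q_1}^{1/3}\|Sa\|_{5,Q_1}^{2/3}\le c\delta^{1/3}.\qedhere$$
\end{proof}

\section{Rate of Weak Convergence}

In this section we prove Theorem \ref{main}. The letter $\Lambda$ stands for quantities of the form $c\exp(c\|v\|^5_{5,Q_T})$, where the absolute constant $c\ge1$ may change from line to line.

Let $w=\wt v-v$. With $a$ and $b$ from Proposition \ref{split}, put
$$U=v+Sa,\qquad z=\wt v-U=\wt v^2-v^2+Sb.$$
Then $|z|_{2,Q_T}<\infty$, and $z(\cdot,t)\to b$ in $L_2$ as $t\downarrow0$. By Lemma \ref{mild}, the field $z$ solves (\ref{lin}) with $u=\wt v$ and
$$F=U\otimes z+F_0,\qquad F_0=v\otimes Sa+Sa\otimes v+Sa\otimes Sa,$$
$$\pi=\mathcal R_i\mathcal R_j(z\otimes z+z\otimes U+F)_{ij}.$$

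\noindent\textbf{Step 1: the relative energy inequality.}
We apply Lemma \ref{transfer}, with $u=\wt v$, to the triples
$$(\wt v^2,\ \wt q,\ \wt v^1\otimes\wt v)\qquad\hbox{and}\qquad(y,\ q,\ v\otimes v-y\otimes\wt v),\quad y=v^2-Sb.$$
The lemma applies because $Sb$ is smooth for $t>0$, $v\in L_5\cap L_{10/3}(Q_T)$, $v^2\in L_5(Q_T)$, and $\nabla v^2=\nabla\G(v\otimes v)\in L_{5/2}(Q_T)$. Since $\wt v^1+y=U$, the difference of the two triples is $(z,\pi,F)$. Therefore $\D_{\wt v}(z,\pi,F)\le0$ in $Q_T$.

We have $\wt v\in L_{10/3}(Q_T)$, $z\in L_2\cap L_{10/3}(Q_T)$, $\pi\in L_{5/3}(Q_T)$ and $F\in L_2(Q_T)$. So $|z|^2\wt v$, $\pi z$ and $F^\top z$ are integrable over $Q_T$, and spatial cut-offs can be removed. For $\mu=1$ or $\mu=\rho$ and a.a. $t\in]0,T[$, we obtain
\begin{multline}\label{energy}
\|\mu z(\cdot,t)\|_2^2+2\|\mu\nabla z\|^2_{2,Q_t}\le\|\mu b\|_2^2+\int_{Q_t}\Big(|z|^2\Delta\mu^2\\
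+\big(|z|^2\wt v+2\pi z+2F^\top z\big)\cdot\nabla\mu^2+2\mu^2F:\nabla z\Big)dxds.
\end{multline}

\noindent\textbf{Step 2: a H\"older estimate.}
Let $\kappa=0$ if $\mu=1$ and $\kappa=1/R$ if $\mu=\rho$. Let $H=|U||z|+|F_0|$. For a.a. times, $\|\mu\pi\|_2\le c\|\mu|z|^2\|_2+c\|\mu H\|_2$. By (\ref{weight}), the spatial integral on the right hand side of (\ref{energy}) is at most
\begin{equation}\label{rhs}
c\kappa^2\|\mu z\|_2^2+c\kappa\|\mu z\|_2\big(\|\mu|z|^2\|_2+\|\mu H\|_2\big)+2\|\mu H\|_2\|\mu\nabla z\|_2.
\end{equation}
The Sobolev inequality gives
$$\|\mu|z|^2\|_2\le c\|z\|_3\big(\|\mu\nabla z\|_2+\|\mu z\|_2\big),$$
$$\|\mu|U||z|\|_2\le c\|U\|_5\|\mu z\|_2^{2/5}\big(\|\mu\nabla z\|_2+\|\mu z\|_2\big)^{3/5}.$$
By Young's inequality, (\ref{rhs}) does not exceed
$$\|\mu\nabla z\|_2^2+c\big(1+\kappa^2\|z\|_3^2+\|U\|_5^5\big)\|\mu z\|_2^2+c\|\mu F_0\|_2^2.$$
Next, $\int_0^T\|z\|_3^2dt\le c|z|^2_{2,Q_T}$, and (\ref{ab1}) gives
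$$\|U\|_{5,Q_T}\le\|v\|_{5,Q_T}+c,\qquad\|\mu F_0\|_{2,Q_T}\le c(1+\|v\|_{5,Q_T})\|\mu Sa\|_{10/3,Q_1}.$$
Gronwall's lemma now yields
\begin{equation}\label{gronwall}
|\mu z|^2_{2,Q_T}\le\Lambda\exp\big(c\kappa^2|z|^2_{2,Q_T}\big)\big(\|\mu b\|_2^2+\|\mu Sa\|^2_{10/3,Q_1}\big).
\end{equation}

We use this twice. For $\mu=1$, by (\ref{ab1}), it gives $|z|^2_{2,Q_T}\le\Lambda M^{9/2}$. The field $z$ does not depend on $R$, so we may now fix
\begin{equation}\label{R}
R^2=\Lambda M^{9/2}
\end{equation}
with this $\Lambda$. For $\mu=\rho$, the exponential factor in (\ref{gronwall}) is then bounded by an absolute constant. By (\ref{ab2}), $|\rho z|^2_{2,Q_T}\le\Lambda M^3\delta^{2/3}$. Since $w=z+Sa$, we arrive at
\begin{equation}\label{Y}
Y:=\|\rho w\|^3_{10/3,Q_T}\le\Lambda M^{9/2}\delta.
\end{equation}

\noindent\textbf{Step 3: the Lipschitz estimate.}
The quantity $X=\|\rho^3w\|_{2,Q_T}$ is finite, because $w-Sw_0\in L_2(Q_T)$. By Lemma \ref{mild},
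\begin{equation}\label{weq}
w=Sw_0+\G(w\otimes w)+\G(v\otimes w+w\otimes v).
\end{equation}
Since $\rho^3|w|^2=|\rho^3w|^{1/2}|\rho w|^{3/2}$ and $\frac7{10}=\frac14+\frac9{20}$, H\"older's inequality gives
\begin{equation}\label{products}
\|\rho^3w\otimes w\|_{10/7,Q_T}\le(XY)^{1/2},\qquad\|\rho^3v\otimes w\|_{10/7,Q_T}\le\|v\|_{5,Q_T}X.
\end{equation}
Lemma \ref{stokes} with $m=2$, together with (\ref{deltaj}), shows that $X\le\Lambda\big(\delta+(XY)^{1/2}\big)$. Hence $X\le\Lambda(\delta+Y)$. By (\ref{Y}) and (\ref{R}),
\begin{equation}\label{XY}
X+Y\le\Lambda M^{9/2}R^{3/4}d_0\le\Lambda M^7d_0.
\end{equation}
As $\varrho\le\rho$, this bounds the last two terms in (\ref{upper}).

To bound the first term, let $\varphi\in C_0^\infty(\R)$ with $\|\varphi\|_{H^1}\le1$, and put $\psi=\varrho^3\varphi$. Then
$$\|\varrho^{-3}\psi\|_2+\|\varrho^{-3}\nabla\psi\|_2+\|\varrho^{-3}\nabla P\psi\|_2\le c.$$
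Since $|\nabla\varrho|\le\varrho$, the energy estimate for the heat equation gives
$$|\varrho^{-3}Sf|_{2,Q_1}\le c\|\varrho^{-3}f\|_2.$$
Let $N=w\otimes w+v\otimes w+w\otimes v$. By (\ref{weq}) and (\ref{repr}),
\begin{align*}
\int_{\R}w(x,t)\cdot\psi\,dx={}&\int_{\R}\big(g_0\cdot S(t)\psi-g:S(t)\nabla\psi\big)dx\\
&+\int_0^t\int_{\R}N(x,s):S(t-s)\nabla P\psi\,dxds.
\end{align*}
The right hand side is at most $cd_0+c\|\varrho^3N\|_{10/7,Q_T}$, which is bounded by $\Lambda M^7d_0$ in view of (\ref{products}) and (\ref{XY}). By weak continuity the bound holds for every $t\in[0,T]$. This proves (\ref{upper}).

\medskip\noindent\textbf{Step 4: the lower bound.}
Let $T=1$ and $f=\varrho^3Sw_0$. Then $\partial_tf=\varrho^3\Delta(\varrho^{-3}f)$, and hence
$$\|\partial_tf\|_{L_2(0,1;H^{-2})}\le c\|f\|_{2,Q_1}.$$
The space of $f\in L_2(Q_1)$ with $\partial_tf\in L_2(0,1;H^{-2})$ is continuously embedded in $C([0,1];H^{-1})$, see \cite[Chapter 1]{LM}. Therefore $d_0\le c\|f\|_{2,Q_1}$. We express $Sw_0$ from (\ref{weq}) and use (\ref{G}), (\ref{products}) and (\ref{Y}) to get
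$$d_0\le\Lambda X+c(XY)^{1/2}\le\Lambda X+\big(\Lambda M^{9/2}R^{3/4}d_0X\big)^{1/2}.$$
It follows that
$$d_0\le\Lambda M^{9/2}R^{3/4}X\le\Lambda M^{9/2}R^{3/2}\|\varrho^3w\|_{2,Q_1}\le\Lambda M^{63/8}\|\varrho^3w\|_{2,Q_1}.$$
This gives (\ref{lower}) and completes the proof of Theorem \ref{main}.

\section{Differentiability and Regularity}

\begin{proof}[Proof of Theorem \ref{diff}]
Since $Sw_0\in L_{10/3}(Q_T)$, Lemma \ref{stokes} with $\mu=1$ provides a unique $\ell\in L_{10/3}(Q_T)$ such that
\begin{equation}\label{ell}
\ell=Sw_0+\G(v\otimes\ell+\ell\otimes v).
\end{equation}
By (\ref{weq}), the field $h=w-\ell\in L_{10/3}(Q_T)$ satisfies
$$h=\G(w\otimes w)+\G(v\otimes h+h\otimes v).$$
The condition $m>\frac54$ is equivalent to $\frac\sigma2>3(\frac1m-\frac3{10})$. Hence $\varrho^{2\sigma}h\in L_m(Q_T)$ by H\"older's inequality. Since $2\sigma<6$, Lemma \ref{stokes} applies with $R=1$ and gives
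$$\|\varrho^{2\sigma}h\|_{m,Q_T}\le c(m)\exp\big(c(m)\|v\|^5_{5,Q_T}\big)\|\varrho^\sigma w\|^2_{2p,Q_T},\qquad\frac1p=\frac{\sigma+2}5.$$
Write $\sigma=3\tau+(1-\tau)$ with $0<\tau<1$. Then $\frac1{2p}=\frac\tau2+\frac{3(1-\tau)}{10}$, and (\ref{upper}) implies
$$\|\varrho^\sigma w\|_{2p,Q_T}\le\|\varrho^3w\|^\tau_{2,Q_T}\|\varrho w\|^{1-\tau}_{10/3,Q_T}\le(Kd_0)^{\sigma/3}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Lemma \ref{transfer}, with the second triple $(-\wt v^1,0,\wt v^1\otimes\wt v)$, shows that $\D_{\wt v}(\wt v,\wt q,0)\le0$. So $\wt v$ and $\wt q$ form a suitable weak solution. By \cite{CKN,Lin}, there is an absolute $\varepsilon_0>0$ such that $|\wt v|\le c/r$ in $Q(z_0,r/2)$ whenever
\begin{equation}\label{ckn}
r^{-2/3}\|\wt v\|_{L_3(Q)}+r^{-4/3}\|\wt q\|_{L_{3/2}(Q)}\le\varepsilon_0,\qquad Q=Q(z_0,r).
\end{equation}
Since $r\le1$, the weight $\varrho$ is comparable to $\varrho(x_0)$ on $B(x_0,r)$. By (\ref{upper}) and (\ref{small}),
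$$\eta:=r^{-1/2}\varrho(x_0)^{-1}\|\varrho w\|_{10/3,Q_T}\le\varepsilon^{1/3}.$$
H\"older's inequality bounds the first term in (\ref{ckn}) by $c(\varepsilon+\eta)$.

By Lemma \ref{mild}, we may take $\wt q=q_1+q_2+q_3$, where the three terms are the double Riesz transforms of $v\otimes v$, $v\otimes w+w\otimes v$ and $w\otimes w$. We estimate them on $\R\times]t_0-r^2,t_0[$ in the spaces $L_{5/2}$, $L_2(\varrho^2dxdt)$ and $L_{5/3}(\varrho^{10/3}dxdt)$, respectively. This gives
$$\|q_1\|_{L_{5/2}(Q)}\le c\varepsilon^2,\qquad r^{-1/2}\|q_2\|_{L_2(Q)}\le c\varepsilon\eta,\qquad r^{-1}\|q_3\|_{L_{5/3}(Q)}\le c\eta^2.$$
By H\"older's inequality, the second term in (\ref{ckn}) is at most $c(\varepsilon+\eta)^2$. So (\ref{ckn}) holds if $\varepsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{holder}]
We may assume $M\ge1$. By \cite[Remark 1.4]{SS}, $|v^2|_{2,Q_1}\le c(M)$. Hence
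$$\partial_tv^2=\Delta v^2-P\dv(v\otimes v)$$
is bounded in $L_{4/3}(0,1;H^{-1})$ by $c(M)$. Together with $\|\nabla v^1(\cdot,t)\|_3\le cMt^{-1/2}$, this gives $d(v(\cdot,1),v(\cdot,t))\le c(M)(1-t)^{1/4}$. The same holds for $\wt v$. Theorem \ref{main} on $Q_t$ yields
$$d(\wt v(\cdot,1),v(\cdot,1))\le c(A,M)\big((1-t)^{-c_0A}d_0+(1-t)^{1/4}\big),\qquad0<t<1.$$
If $0<d_0<1$, take $1-t=d_0^{4\theta}$. If $d_0=0$, let $t\to1$. If $d_0\ge1$, take $t=\frac12$ and use $d_0\le cM$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{mild}
Every weak $L_3$-solution satisfies $v=Sv_0+\G(v\otimes v)$. Its pressure equals $\mathcal R_i\mathcal R_j(v_iv_j)$ up to a function of time, which does not affect Definition \ref{def}(iv).
\end{lemma}

\begin{proof}
Fix $T<\infty$. We have $v\in L_{10/3}(Q_T)$, so $\G(v\otimes v)\in L_{5/2}(Q_T)$. This field solves the Stokes system with force $-\dv(v\otimes v)$, pressure $\mathcal R_i\mathcal R_j(v_iv_j)$ and zero initial value. Extend $h=v^2-\G(v\otimes v)$ by zero to $t<0$. By (i) and (ii), $\operatorname{curl}h$ solves the heat equation for $t<T$. Its space-time mollifications are bounded and vanish for sufficiently negative times, so $\operatorname{curl}h=0$. Thus $h(\cdot,t)$ is harmonic and belongs to $L_2+L_{5/2}$ for a.a. $t$. Hence $h=0$, and the two pressures have the same gradient. The last assertion follows from $\dv v^2=0$.
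\end{proof}

\begin{lemma}\label{transfer}
Let $(h,\pi,F)$ and $(y,\pi',F')$ solve (\ref{lin}) in $Q_T$ with the same $u$. Assume that, locally in $Q_T$,
$$u,h\in L_{10/3},\quad\nabla h,F,F'\in L_2,\quad\pi,\pi'\in L_{5/3},\quad y\in L_5,\quad\nabla y\in L_{5/2}.$$
Then $\D_u(h-y,\pi-\pi',F-F')=\D_u(h,\pi,F)$.
\end{lemma}

\begin{proof}
For fixed $u$, the expression $\D_u$ is quadratic in the triple. Its bilinear form is
\begin{multline*}
\mathcal B=(\partial_t-\Delta)(h\cdot y)+2\nabla h:\nabla y-F:\nabla y-F':\nabla h\\
+\dv\big((h\cdot y)u+\pi y+\pi'h+F^\top y+F'^\top h\big).
\end{multline*}
The second triple satisfies all the assumptions made on the first. So it suffices to show that $\mathcal B=0$; this then also gives $\D_u(y,\pi',F')=0$.

Denote space-time mollification by the subscript $\epsilon$. On a fixed compact subset of $Q_T$, the smooth field $h_\epsilon$ solves (\ref{lin}) with the same $u$, the pressure $\pi_\epsilon$ and the tensor $F_\epsilon+C_\epsilon(h)$, where
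$$C_\epsilon(h)=(h\otimes u)_\epsilon-h_\epsilon\otimes u.$$
The analogous statement holds for $y_\epsilon$. By the product rule, the form $\mathcal B$ vanishes for these two triples.

Now let $\epsilon\to0$. Locally, $C_\epsilon(h)\to0$ in $L_{5/3}$, and it is paired with $y_\epsilon$ and $\nabla y_\epsilon$, which are bounded in $L_{5/2}$. Likewise, $C_\epsilon(y)\to0$ in $L_2$, and it is paired with $h_\epsilon$ and $\nabla h_\epsilon$, which are bounded in $L_2$. All the other products converge locally in $L_1$. Hence $\mathcal B=0$.
\end{proof}

\end{document}
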